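\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{tikz}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\thb}{TH}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Shannon Capacity of a Graph Can Exceed the Sperner Capacity of All Its Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sali and Simonyi proved that every vertex-transitive self-complementary graph
has an orientation whose Sperner capacity equals the Shannon capacity of the
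graph, and it has remained open whether every graph has such an orientation. We
construct a graph that has none.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{A}{ zero}-error code for a graph $G$ is a set $\set{C}$ of words of
a common length $n$ over the vertex set $V(G)$ in which any two distinct words
have adjacent letters in some position. (The edges thus join the letters that a
receiver can tell apart.) The Shannon capacity $C(G)$ is the supremum of the
rates $n^{-1}\log\card{\set{C}}$ of such codes~\cite{shannon}.

A Sperner code for a directed graph $D$ must separate its words in both
directions: for every \emph{ordered} pair of distinct codewords
$\bfx=(x^{(1)},\ldots,x^{(n)})$ and $\bfy=(y^{(1)},\ldots,y^{(n)})$ there must be
a position $j$ at which $D$ has the arc $x^{(j)}\to y^{(j)}$. The supremum of the
rates of these codes is the Sperner capacity $\Sigma(D)$ of Gargano, K\"orner,
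and Vaccaro~\cite{gkv92}. Since products of codes are codes, each of the two
capacities is also the limit of the best rate as $n$ tends to infinity.

An orientation of $G$ is a directed graph obtained by giving each edge of $G$
exactly one direction. For every orientation $D$ of $G$,
\begin{equation}
\label{eq:trivial}
\Sigma(D)\leq C(G)\leq\log\chi(G),
\end{equation}
where $\chi(G)$ is the chromatic number. Indeed, a Sperner code for $D$ is a
zero-error code for $G$, and a proper coloring maps the words of a zero-error
code to distinct color sequences.

This paper is about the first inequality in~\eqref{eq:trivial}. It can be strict
for a poorly chosen orientation. The question is whether a good choice is always
available, i.e., whether
\begin{equation}
\label{eq:question}
\max_{D}\Sigma(D)=C(G)
\end{equation}
for every graph $G$, where the maximum is over its orientations. The question
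grew out of the work of Galluccio, Gargano, K\"orner, and Simonyi~\cite{ggks},
who verified~\eqref{eq:question} for the pentagon. Sali and Simonyi~\cite{sali}
then proved~\eqref{eq:question} for all vertex-transitive self-complementary
graphs. We show that it fails in general.
\begin{theorem}
\label{thm:main}
There exists a graph $G$ such that every orientation $D$ of $G$ satisfies
\begin{equation}
\Sigma(D)<C(G)=\log\chi(G).
\end{equation}
\end{theorem}

A few conventions are used throughout. Graphs are finite and have no loops, and
logarithms are to the base $e$. We write $[k]$ for $\{1,\ldots,k\}$, $\Z_m$ for
the integers modulo $m$, and $\F_3$ for the field with three elements. A
homomorphism is a map between vertex sets that takes edges to edges. If $\mu$ is
a nonnegative function on a finite set, such as a probability mass function
(PMF), then the mass of a subset $A$ is $\mu(A)=\sum_{x\in A}\mu(x)$.

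Here is an informal reason to expect Theorem~\ref{thm:main}. Suppose that a graph
contains many overlapping blocks, and that a code can approach capacity only by
using every block at its full capacity. An orientation must then suit all the
blocks at once, and two blocks may want a shared edge to point in opposite
directions. The difficulty is that the penalty for one badly oriented block is
minute, so we must know $C(G)$ exactly. We must also combine two upper bounds.
Lov\'asz's bound can certify that every block is used, but it ignores directions.
The rank bound sees directions, but a code might escape it by avoiding the bad
block.

To combine them we borrow from the proof by Bunte, Lapidoth, and Samorodnitsky
that the zero-undetected-error capacity tends to the Sperner capacity as the
noise vanishes~\cite{bls}. They split a sum over a code according to a noise
pattern, sort the codewords by their restriction to the positions that the
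pattern singles out, apply a bound for shorter codes to the other positions, and
sum over the patterns. In Section~\ref{sec:condition} we apply this argument to
an artificial noise that interrupts a coloring bound, at a small fraction of the
positions, with any other bound. Letting this noise vanish turns the equality
$\Sigma(D)=\log\chi(G)$ into linear inequalities on a single PMF.
Section~\ref{sec:graphs} supplies the building blocks,
Section~\ref{sec:construction} assembles $G$, and Section~\ref{sec:proof} shows
that for this graph the inequalities have no solution, whatever the orientation.

\section{Background}
\label{sec:background}
Sperner capacity was introduced in connection with extremal set theory, where it
led to the solution of R\'enyi's problem on qualitatively independent
partitions~\cite{gkv92,gkv94}. It also has an operational meaning as the
low-noise limit of the zero-undetected-error capacity~\cite{acz,bls}. (The
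definition used in the body of~\cite{bls} differs from ours by complementation.
Our $\Sigma$ is the $\Sigma_0$ of its Appendix~C.)

A transitive tournament on $k$ vertices has Sperner capacity $\log k$ (see,
e.g.,~\cite{bls}). Hence~\eqref{eq:question} holds whenever $C(G)$ is the
logarithm of the clique number, and in particular for perfect graphs. That the
orientation can matter was discovered by Calderbank, Frankl, Graham, Li, and
Shepp~\cite{calderbank}, who showed that the cyclic triangle has Sperner capacity
$\log2$; see also Blokhuis~\cite{blokhuis} and the generalization by
Alon~\cite{alon}. These results rest on rank arguments akin to Haemers's bound on
$C(G)$~\cite{haemers}.

For the pentagon $C(G)=\frac12\log5$ by Lov\'asz's theorem~\cite{lovasz}, and an
orientation attaining this value is given in~\cite{ggks}. The extension
in~\cite{sali} is based on the fact that a self-complementary graph and its
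complement can be oriented isomorphically so that their union is a transitive
tournament. Sali, Simonyi, and Tardos~\cite{sst} studied the analogous
decompositions into three or more graphs. These cannot always be oriented in this
way, but the failure of one code to be orientable does not bound the Sperner
capacity. K\"orner, Pilotto, and Simonyi~\cite{kps} bounded $\Sigma(D)$ by a
directed local chromatic number and showed that the alternating orientation of
an odd cycle is the best one. Simonyi, Tardos, and Zsb\'an~\cite{stz} found a
graph whose local chromatic number is attained by none of its orientations, and
they proved that this cannot happen for the fractional version of the parameter.
To our knowledge, no graph violating~\eqref{eq:question} was known.

Several of our tools have precedents. Bounding codes of a fixed composition goes
back to Csisz\'ar and K\"orner~\cite{ck} and, for Lov\'asz's bound, to
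Marton~\cite{marton}. Vrana~\cite{vrana} used compositions to interpolate between
different upper bounds on $C(G)$, and Zeiss~\cite{zeiss} recently applied this
interpolation to refute the analog of Hedetniemi's conjecture for Shannon
capacity. The code in Theorem~\ref{thm:chain} is a chained version of the
length-two code that pairs a graph with its complement~\cite{shannon,lovasz}.
Theorem~\ref{thm:ramsey} is a variant of the ordering theorem of Ne\v{s}et\v{r}il
and R\"odl~\cite{nr}, and like theirs it is proved with a sparse random
hypergraph.

\section{A Necessary Condition for $\Sigma(D)=\log\chi(G)$}
\label{sec:condition}
Throughout this section $D$ is an orientation of a graph $G$ with vertex set $V$.
We call a function $w\colon V\to[0,\infty)$ \emph{admissible} if
\begin{equation}
\label{eq:admissible}
\sum_{\bfx\in\set{C}}\prod_{j=1}^n w(x^{(j)})\leq1
\end{equation}
for every $n$ and every blocklength-$n$ Sperner code $\set{C}$ for $D$.
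\begin{theorem}
\label{thm:linear}
If $G$ has a proper coloring with $r$ colors and $\Sigma(D)=\log r$, then there
is a PMF $P$ on $V$ such that
\begin{equation}
\label{eq:linear}
\sum_{x\in V}P(x)w(x)\leq\frac1r,\quad\text{for every admissible $w$.}
\end{equation}
\end{theorem}
\begin{proof}
We first show that if $w$ is admissible and $0<\varepsilon<1$, then so is
\begin{equation}
w_\varepsilon=\frac{1-\varepsilon}{r}+\varepsilon w.
\end{equation}
This is the step modeled on~\cite[Section~V]{bls}. Fix a proper coloring with
colors $1,\ldots,r$, and define a PMF $q$ on $\{0,\ldots,r\}$ by
$q(0)=\varepsilon$ and $q(z)=(1-\varepsilon)/r$ for $z\neq0$. Let $\set{C}$ be a
blocklength-$n$ Sperner code. For a pattern $\bfz\in\{0,\ldots,r\}^n$, let
$\set{C}_\bfz$ comprise the codewords $\bfx$ such that $x^{(j)}$ has color
$z^{(j)}$ whenever $z^{(j)}\neq0$. No arc joins two vertices of the same color,
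so the members of $\set{C}_\bfz$ can be separated only at the zeros of $\bfz$.
Their restrictions to these positions are therefore distinct and form a Sperner
code. (If $\bfz$ has no zeros, then $\card{\set{C}_\bfz}\leq1$.) Thus,
\begin{align}
\sum_{\bfx\in\set{C}}\prod_{j=1}^n w_\varepsilon(x^{(j)})
&=\sum_{\bfz}q^n(\bfz)\sum_{\bfx\in\set{C}_\bfz}\,\prod_{j:z^{(j)}=0}\!w(x^{(j)})
\label{eq:expand}\\
&\leq\sum_{\bfz}q^n(\bfz)=1,\label{eq:shorter}
\end{align}
where $q^n$ is the product PMF; where~\eqref{eq:expand} follows by expanding the
product; and where~\eqref{eq:shorter} follows by applying~\eqref{eq:admissible}
to the restricted codes.

We now choose $P$. For each $n$ take a largest Sperner code, and let $\set{C}_n$
be a largest subcode whose words all have the same empirical distribution, say
$P_n$. There are at most $(n+1)^{\card{V}}$ empirical distributions, so the rate
of $\set{C}_n$ tends to $\log r$. Let $P$ be the limit of a convergent
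subsequence of $P_1,P_2,\ldots$

Let $w$ be admissible. Since $w_\varepsilon$ is admissible and positive,
\begin{equation}
\frac1n\log\card{\set{C}_n}+\sum_{x\in V}P_n(x)\log w_\varepsilon(x)\leq0.
\end{equation}
Passing to the limit along the subsequence gives
\begin{equation}
\sum_{x\in V}P(x)\log\bigl(1-\varepsilon+\varepsilon rw(x)\bigr)\leq0.
\end{equation}
Dividing by $\varepsilon$ and letting $\varepsilon$ tend to zero
yields~\eqref{eq:linear}.
\end{proof}

We shall use three kinds of admissible functions. Call a set $S\subseteq V$
\emph{thin} if there are maps $\lambda,\kappa\colon S\to\F_3$ such that
$\lambda(x)\neq\kappa(x)$ for all $x\in S$ and
\begin{equation}
\label{eq:thin}
\lambda(y)=\kappa(x),\quad\text{whenever $x,y\in S$ and $x\to y$.}
\end{equation}
For a graph $B$, let $\thb(B)$ be the set of all functions on $V(B)$ of the form
$x\mapsto\langle c,u_x\rangle^2$, where $c$ and the $u_x$ are unit vectors in some
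Euclidean space, and where $u_x$ and $u_y$ are orthogonal whenever $x$ and $y$
are adjacent in $B$.

The second and third parts of the next proposition restate the arguments
of~\cite{calderbank,blokhuis} and of~\cite{lovasz}, respectively.
\begin{proposition}
\label{prop:weights}
Let $S\subseteq V$. A function $w$ that vanishes outside $S$ is admissible in each
of the following cases.
\begin{enumerate}
\item $S$ is independent, and $w=1$ on $S$.
\item $S$ is thin, and $w=1/2$ on $S$.
\item $w=g\circ f$ on $S$, where $f$ is a homomorphism from the subgraph of $G$
induced by $S$ to a graph $B$, and where $g\in\thb(B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to consider Sperner codes $\set{C}\subseteq S^n$. In the first case
$\card{\set{C}}\leq1$. In the second, the matrix over $\F_3$ whose $(x,y)$-entry
is $\lambda(y)-\kappa(x)$ has rank at most two. The principal submatrix of its
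$n$-th Kronecker power indexed by $\set{C}$ is diagonal with nonzero diagonal
entries, so $\card{\set{C}}\leq2^n$. In the third, write
$g(x)=\langle c,u_x\rangle^2$. The vectors
$u_{f(x^{(1)})}\otimes\cdots\otimes u_{f(x^{(n)})}$, $\bfx\in\set{C}$, are
orthonormal, and~\eqref{eq:admissible} is Bessel's inequality for $c^{\otimes n}$.
\end{proof}

\section{Graph-Theoretic Preliminaries}
\label{sec:graphs}
For odd $m\geq5$, let $B_m$ be the graph on $\Z_m\times\Z_m$ in which distinct
vertices $(s,t)$ and $(s',t')$ are adjacent if
\begin{equation}
\label{eq:Bm}
s-s'\in\{0,1,-1\}\quad\text{and}\quad t-t'\notin\{1,-1\}.
\end{equation}
This is the strong product of the $m$-cycle with its complement. Its
\emph{lines} are the sets
\begin{equation}
L_c=\{(s,s+c):s\in\Z_m\},\quad c\in\Z_m.
\end{equation}
By~\eqref{eq:Bm} the lines are independent sets, so $\chi(B_m)\leq m$. Although
the largest clique of $B_m$ has only $m-1$ vertices, the coloring bound is tight.
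\begin{theorem}
\label{thm:chain}
For every odd $m\geq5$,
\begin{equation}
C(B_m)=\log m.
\end{equation}
\end{theorem}
\begin{proof}
To each sequence $s_0,\ldots,s_n$ in $\Z_m$ with $s_0=s_n=0$ assign the word
\begin{equation}
\bigl((s_0,s_1),(s_1,s_2),\ldots,(s_{n-1},s_n)\bigr).
\end{equation}
Consider two distinct sequences and their differences $d_j=s_j-s'_j$. Let $i$ be
the first index with $d_i\neq0$, and let $j\geq i$ be the first index from $i$ on
with $d_j\notin\{1,-1\}$. Such a $j$ exists because $d_n=0$. If $j=i$, then
$d_{j-1}=0$ and $d_j\neq0$. If $j>i$, then $d_{j-1}\in\{1,-1\}$. Either way the
$j$-th letters of the two words are distinct and satisfy~\eqref{eq:Bm}. We thus
have a zero-error code with $m^{n-1}$ words for every $n$.
\end{proof}

The next result is what will force a code to use every block. Together with
Theorem~\ref{thm:linear}, it says that the rate $\log m$ can be approached only by
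using all the letters of $B_m$ equally often.
\begin{theorem}
\label{thm:rigid}
Let $p$ be a nonnegative function on $V(B_m)$ of total mass $m$. If
\begin{equation}
\label{eq:rigid}
\sum_{x\in V(B_m)}p(x)g(x)\leq1,\quad\text{for all $g\in\thb(B_m)$,}
\end{equation}
then $p(x)=1/m$ for every $x$.
\end{theorem}
We prove Theorem~\ref{thm:rigid} in Appendix~\ref{appendix:rigid}.

Lower bounds on the capacity of composite graphs will come from the following
standard concatenation. Note that the sets belonging to nonadjacent vertices are
allowed to overlap.
\begin{proposition}
\label{prop:subst}
Let $B$ and $G$ be graphs. Suppose that for each $x\in V(B)$ the set
$A_x\subseteq V(G)$ induces a subgraph of Shannon capacity at least $R$, and that
every vertex of $A_x$ is adjacent to every vertex of $A_y$ whenever $x$ and $y$
are adjacent in $B$. Then $C(G)\geq C(B)+R$.
\end{proposition}
\begin{proof}
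Fix $\delta>0$. There is an $\eta>0$ such that for every $x$ and every
$\ell\geq0$ there is a zero-error code in $A_x^\ell$ with at least
$\eta e^{\ell(R-\delta)}$ words. Take a blocklength-$n$ zero-error code for $B$.
In each of its words, and for each letter $x$, fill the positions occupied by $x$
with a word of the code for $A_x$ of the matching length. Each word can be filled
in at least $\eta^{\card{V(B)}}e^{n(R-\delta)}$ ways. Two fillings of the same word
are separated by one of the inner codes, and fillings of different words are
separated wherever those words are. Now let $n\to\infty$ and then $\delta\to0$.
\end{proof}

We next single out eleven vertices $\tau_1,\ldots,\tau_{11}$ of $B_5$. In this
order, they are
\begin{equation}
\begin{gathered}
(0,0),\ (1,2),\ (1,4),\ (1,1),\ (1,3),\ (2,0),\\
(3,0),\ (4,2),\ (4,4),\ (4,1),\ (4,3).
\end{gathered}
\end{equation}
By~\eqref{eq:Bm} they span fifteen edges: the ten edges $\tau_a\tau_{a+1}$, and
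$\tau_1\tau_5$, $\tau_1\tau_8$, $\tau_1\tau_{11}$, $\tau_2\tau_6$, and
$\tau_7\tau_{11}$ (Figure~\ref{fig:pattern}).
\begin{figure}
\centering
\begin{tikzpicture}[x=0.72cm,y=0.72cm]
\foreach \i in {1,...,11}
  \node[circle,fill,inner sep=1.3pt,label=below:{\scriptsize $\i$}] (v\i) at (\i,0) {};
\draw (v1) -- (v11);
\draw (v1) to[bend left=40] (v5);
\draw (v1) to[bend left=45] (v8);
\draw (v1) to[bend left=50] (v11);
\draw (v2) to[bend left=40] (v6);
\draw (v7) to[bend left=40] (v11);
\end{tikzpicture}
\caption{The subgraph of $B_5$ induced by $\tau_1,\ldots,\tau_{11}$. Every edge
has length $1$, $4$, $7$, or $10$.}
\label{fig:pattern}
\end{figure}
We extend the list to $\tau_1,\ldots,\tau_{55}$ by translation:
\begin{equation}
\tau_{11c+a}=\tau_a+(c,c),\quad 0\leq c\leq4,\quad 1\leq a\leq11.
\end{equation}
Call each of the five index sets $\{11c+1,\ldots,11c+11\}$ a \emph{segment}. The
vertices indexed by a segment are distinct. Since translations are automorphisms,
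for indices $a<b$ in the same segment,
\begin{equation}
\label{eq:mod3}
\text{$\tau_a$ and $\tau_b$ adjacent}\implies b-a\equiv1\pmod3.
\end{equation}
Moreover, the five translates of a vertex form a line. Hence, if a function $\nu$
on $V(B_5)$ gives every line mass one, then
\begin{equation}
\label{eq:eleven}
\sum_{a=1}^{55}\nu(\tau_a)=11.
\end{equation}

Our last ingredient will guarantee that some copy of this list is oriented from
left to right.
\begin{theorem}
\label{thm:ramsey}
For every $r\geq2$ and all sufficiently large $h$ there is a family $\set{E}$ of
$r$-tuples of distinct elements of $[h]$ with the following properties.
\begin{enumerate}
\item Any two tuples have at most one element in common.
\item Let $H$ be a graph on $[h]$ in which every pair of distinct nonadjacent
vertices lies in a tuple. Then for every orientation of $H$ without a cyclic
triangle there is a tuple $(v_1,\ldots,v_r)\in\set{E}$ in which $v_a\to v_b$ only
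if $a<b$.
\end{enumerate}
\end{theorem}
We prove Theorem~\ref{thm:ramsey} in Appendix~\ref{appendix:ramsey}.

\section{The Construction}
\label{sec:construction}
Fix $h\geq56$ and a family $\set{E}$ as in Theorem~\ref{thm:ramsey} with $r=55$,
and put $k=5h$. We define three graphs $H$, $U$, and $G$, each an induced subgraph
of the next.

The graph $H$ has vertex set $[h]$. Two distinct vertices are adjacent in $H$
unless they are the entries $v_a$ and $v_b$ of a tuple in $\set{E}$ for which
$\tau_a$ and $\tau_b$ are distinct and nonadjacent in $B_5$.

Let $F$ be either $B_5$ or the complete graph $K_5$. By the lines of $K_5$ we mean
its five singletons. Let $F[h]$ be the graph on $V(F)\times[h]$ in which distinct
vertices $(x,a)$ and $(y,b)$ are adjacent if $x$ and $y$ are equal or adjacent. A
\emph{cell} of $F[h]$ is a set $L\times\{a\}$, where $L$ is a line and $a\in[h]$.
The $k$ cells are independent sets, and they partition the vertices. By
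Theorem~\ref{thm:chain} and Proposition~\ref{prop:subst},
\begin{equation}
\label{eq:block_capacity}
C(F[h])\geq\log5+\log h=\log k.
\end{equation}

The graph $U$ is obtained by gluing to $H$ the following graphs, which we call
\emph{blocks}.
\begin{itemize}
\item For every $(v_1,\ldots,v_{55})\in\set{E}$ we take one copy of $B_5[h]$ and
identify $(\tau_a,a)$ with $v_a$ for $1\leq a\leq55$. These are the \emph{tuple
blocks}.
\item For every triangle of $H$ we take seven copies of $K_5[h]$, and in each we
identify three vertices of the form $(x,1)$ with the vertices of the triangle. We
then add disjoint copies of $K_5[h]$, if necessary, to make the total number $m$
of blocks odd and at least five. All the copies of $K_5[h]$ are \emph{complete
blocks}.
\end{itemize}
Denote the vertex sets of the blocks by $V_i$, $i\in\Z_m$. We call the vertices of
$H$ \emph{shared} and the other vertices of $U$ \emph{private}. A cell is private
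if all its vertices are.

Since two shared vertices lie in at most one tuple, each block agrees with $H$ on
its shared vertices. Thus $H$ and the blocks are induced subgraphs of $U$. A
private vertex belongs to only one block, which contains all its neighbors in
$U$. Every cell contains at most one shared vertex, and in every block the five
cells $L\times\{h\}$ are private.

A \emph{regular coloring} of $U$ is obtained as follows. Give each shared vertex
$v\in[h]$ the color $v$. In each block, assign the colors $1,\ldots,k$ bijectively
to the cells, in any way that gives the cell of each shared vertex $v$ the color
$v$. Regular colorings exist and are proper.

The graph $G$ is obtained by placing the blocks on the line $L_0$ of $B_m$. For
$x=(i,i)\in L_0$ put $A_x=V_i$. For every other vertex $x$ of $B_m$ add to $U$ a
new clique $A_x=\{x\}\times[k]$. Whenever $x$ and $y$ are adjacent in $B_m$, join
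all of $A_x$ to all of $A_y$. Since $L_0$ is independent, this creates no loops
and no new edges within $U$.

Every proper coloring of $U$ with colors in $[k]$ extends to a proper coloring of
$G$ with colors in $\Z_m\times[k]$: rename the color $a$ on $U$ as $(0,a)$, and
give the new vertex $(x,a)$ with $x\in L_c$ the color $(c,a)$. Hence
$\chi(G)\leq mk$. On the other hand, Theorem~\ref{thm:chain},
Proposition~\ref{prop:subst}, and~\eqref{eq:block_capacity} give
$C(G)\geq\log m+\log k$. By~\eqref{eq:trivial},
\begin{equation}
\label{eq:capacity}
C(G)=\log\chi(G)=\log(mk).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Let $G$ be the graph of Section~\ref{sec:construction}. In view
of~\eqref{eq:trivial} and~\eqref{eq:capacity}, we need only rule out that some
orientation $D$ has $\Sigma(D)=\log(mk)$. Suppose that one does. Let $P$ be the
PMF provided by Theorem~\ref{thm:linear} with $r=mk$, and put $\mu=m^2kP$. Then
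$\mu$ has total mass $m^2k$, and
\begin{equation}
\label{eq:mu}
\sum_{x\in V(G)}\mu(x)w(x)\leq m,\quad\text{for every admissible $w$.}
\end{equation}
We apply~\eqref{eq:mu} to the three kinds of functions in
Proposition~\ref{prop:weights}.

By the first part of the proposition, no independent set has mass greater than
$m$. In a proper coloring of $G$ with $mk$ colors, every color class must
therefore have mass exactly $m$. In particular,
\begin{equation}
\label{eq:class}
\mu(I)=m
\end{equation}
for every color class $I$ of every proper coloring of $U$ with colors in $[k]$.

We next show that
\begin{equation}
\label{eq:private_cell}
\mu(Z)=1,\quad\text{for every private cell $Z$.}
\end{equation}
For each $x=(i,i)\in L_0$ let $Z_x$ be an arbitrary private cell of the $i$-th
block, and for each other vertex $x$ of $B_m$ let $Z_x=\{(x,1)\}$. Since $k>h$,
there is a regular coloring in which the chosen cells together form the class of
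color $k$. In its extension to $G$, the union $S$ of all the sets $Z_x$ consists
of $m$ color classes, so $\mu(S)=m^2$. The sets $Z_x$ are disjoint, and the map
that sends $Z_x$ to $x$ is a homomorphism from the subgraph induced by $S$ to
$B_m$. (Here we use that a private vertex lies in only one of the sets $A_x$.)
By~\eqref{eq:mu} and the third part of Proposition~\ref{prop:weights}, the
function $p(x)=\mu(Z_x)/m$ satisfies the hypotheses of Theorem~\ref{thm:rigid}.
Hence $\mu(Z_x)=1$ for all $x$, which proves~\eqref{eq:private_cell}.

We can now split $\mu$ among the blocks. For $i\in\Z_m$, let $\mu_i$ be zero
outside $V_i$, and on $V_i$ define it in the coordinates of that block by
\begin{equation}
\mu_i(x,a)=\mu(x,h).
\end{equation}
Since the cells $L\times\{h\}$ are private, \eqref{eq:private_cell} implies
\begin{equation}
\label{eq:cell}
\mu_i(Z)=1,\quad\text{for every cell $Z$ of the $i$-th block.}
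\end{equation}
In particular, if the $i$-th block is complete, then $\mu_i$ equals one on all
its vertices. We claim that
\begin{equation}
\label{eq:split}
\mu(v)=\sum_{i\in\Z_m}\mu_i(v),\quad\text{for all $v\in V(U)$.}
\end{equation}
Suppose first that $v=(x,a)$ is a private vertex of the $i$-th block, so the claim
is that $\mu(x,a)=\mu(x,h)$. If $a\neq h$, then these two vertices are adjacent
and otherwise have the same neighbors in $U$. Exchanging their colors in a regular
coloring thus gives another proper coloring, and applying~\eqref{eq:class} to both
colorings shows that their masses agree. Suppose next that $v$ is shared, and let
$I$ be its class in a regular coloring. This class meets every block in exactly
one cell, so by~\eqref{eq:class} and~\eqref{eq:cell},
\begin{equation}
\mu(I)=m=\sum_{i\in\Z_m}\mu_i(I).
\end{equation}
All members of $I$ other than $v$ are private and hence satisfy~\eqref{eq:split}.
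Therefore $v$ does too.

So far the directions of the edges have played no role. Call a set $S_0$ of shared
vertices \emph{graded} if there is a map $\lambda\colon S_0\to\F_3$ with
\begin{equation}
\label{eq:graded}
\lambda(y)=\lambda(x)+1,\quad\text{whenever $x,y\in S_0$ and $x\to y$.}
\end{equation}
For such a set let $\set{I}=\{i:\card{V_i\cap S_0}\geq2\}$. We shall prove that
\begin{equation}
\label{eq:key}
\sum_{i\in\set{I}}\bigl(\mu_i(S_0)-2\bigr)\leq0.
\end{equation}
To this end we enlarge $S_0$ to a thin set. For each $i\notin\set{I}$ choose two
distinct cells $Z'_i$ and $Z''_i$ of the $i$-th block and an element
$\ell_i\in\F_3$ as follows. If the block contains a vertex $v$ of $S_0$, let
$Z'_i$ be the cell of $v$ and let $\ell_i=\lambda(v)$. Otherwise let $Z'_i$ be
private and let $\ell_i=0$. In both cases let $Z''_i$ be private. Put
\begin{equation}
S=S_0\cup\bigcup_{i\notin\set{I}}(Z'_i\cup Z''_i).
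\end{equation}
Only private vertices have been added to $S_0$. Thus $S\cap V_i$ equals
$Z'_i\cup Z''_i$ if $i\notin\set{I}$, and it equals $S_0\cap V_i$ if
$i\in\set{I}$. Set $\kappa=\lambda+1$ on $S_0$, and extend both maps to $S$ by
\begin{equation}
\label{eq:labels}
(\lambda,\kappa)=
\begin{cases}
(\ell_i,\ \ell_i+1)&\text{on $Z'_i$,}\\
(\ell_i+1,\ \ell_i)&\text{on $Z''_i$.}
\end{cases}
\end{equation}
The choice of $\ell_i$ makes this consistent on $S_0$, and $\lambda$ and $\kappa$
differ everywhere. An arc with both ends in $S_0$ satisfies~\eqref{eq:thin}
by~\eqref{eq:graded}. Any other arc within $S$ has a private end, so it lies in a
block with $i\notin\set{I}$. Since cells are independent, it has one end in $Z'_i$
and the other in $Z''_i$, and by~\eqref{eq:labels} it satisfies~\eqref{eq:thin}
whichever way it points. Hence $S$ is thin, and
\begin{align}
2m&\geq\mu(S)\label{eq:k1}\\
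&=\sum_{i\in\Z_m}\mu_i(S)\label{eq:k2}\\
&=2\bigl(m-\card{\set{I}}\bigr)+\sum_{i\in\set{I}}\mu_i(S_0),\label{eq:k3}
\end{align}
where~\eqref{eq:k1} follows from~\eqref{eq:mu} and the second part of
Proposition~\ref{prop:weights}; where~\eqref{eq:k2} follows
from~\eqref{eq:split}; and where~\eqref{eq:k3} follows from~\eqref{eq:cell}. This
proves~\eqref{eq:key}.

It remains to find a graded set that violates~\eqref{eq:key}. Suppose first that
$D$ orients some triangle of $H$ cyclically. Its vertex set $S_0$ is graded. Each
of the seven complete blocks glued to this triangle contributes $1$ to the sum
in~\eqref{eq:key}, and every other complete block with index in $\set{I}$
contributes $0$. Each of the three pairs in $S_0$ lies in at most one tuple, so at
most three tuple blocks have their index in $\set{I}$, and each contributes at
least $-2$. The sum is thus at least $7-6=1$, a contradiction.

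Suppose finally that $D$ orients no triangle of $H$ cyclically. By
Theorem~\ref{thm:ramsey} there is a tuple $(v_1,\ldots,v_{55})\in\set{E}$ in which
$v_a\to v_b$ only if $a<b$. Let its block be the $j$-th. In this block
$\mu_j(x,a)$ depends only on $x$, so~\eqref{eq:cell} and~\eqref{eq:eleven} give
\begin{equation}
\sum_{a=1}^{55}\mu_j(v_a)=11.
\end{equation}
One of the five segments therefore indexes a set $S_0$ of entries with
$\mu_j(S_0)\geq11/5$. By~\eqref{eq:mod3} and the choice of the tuple, $S_0$ is
graded by $\lambda(v_a)=a\bmod3$. The $j$-th block contributes at least $1/5$ to
the sum in~\eqref{eq:key}. No other tuple block contains two vertices of $S_0$,
and the contribution of every complete block with index in $\set{I}$ is
nonnegative. The sum is thus positive, which again
contradicts~\eqref{eq:key}.\qed

\section{Concluding Remarks}
\label{sec:remarks}
\begin{enumerate}
\item Theorem~\ref{thm:main} can be read as a statement about nearly noise-free
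channels with input and output alphabet $V(G)$. Suppose that $x$ can be received
as $y$ unless $x$ and $y$ are adjacent in $G$. By~\cite[Theorem~I.2]{bls}, the
zero-undetected-error capacity then tends to $C(G)$ as the noise vanishes. If we
now allow one of the two transitions along each edge, then this limit strictly
decreases, no matter which transitions we choose.

\item The gap in Theorem~\ref{thm:main} can be made arbitrarily small by
duplicating vertices. Given a blocklength-$n$ zero-error code with $M$ words,
replace each vertex of $G$ by $M$ pairwise nonadjacent copies. This leaves the
Shannon capacity unchanged. Write the $i$-th codeword with $i$-th copies, and
direct each edge toward the copy of larger index, breaking ties arbitrarily. For
$i<i'$ there is then an arc from the $i$-th word to the $i'$-th in some position,
so the words form a transitive clique. By~\cite[Theorem~IV.1 and Appendix~C]{bls},
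the Sperner capacity of this orientation is at least $n^{-1}\log M$. Consequently,
the left-hand side of~\eqref{eq:question}, unlike the right-hand side, can
increase when vertices are duplicated.

\item Our graph is very large, and we have not estimated its gap. We do not know
whether $C(G)-\max_D\Sigma(D)$ is bounded over all graphs, nor whether the
$25$-vertex graph $B_5$ already violates~\eqref{eq:question}.
\end{enumerate}

\appendices
\section{Proof of Theorem~\ref{thm:rigid}}
\label{appendix:rigid}
We use the following theorem of Gr\"otschel, Lov\'asz, and
Schrijver~\cite{gls86}, \cite[Section~9.3]{gls88}: if a nonnegative function $p$
on the vertices of a graph $B$ satisfies $\sum_xp(x)g(x)\leq1$ for all
$g\in\thb(B)$, then $p\in\thb(\bar B)$, where $\bar B$ is the complement of $B$.

Thus $p(x)=\langle d,v_x\rangle^2$ for unit vectors $d$ and $v_x$, where $v_x$ and
$v_y$ are orthogonal whenever $x$ and $y$ are distinct and nonadjacent in $B_m$.
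Let $X$ be the Gram matrix of the vectors $\langle d,v_x\rangle v_x$. It is
positive semidefinite, its diagonal is $p$, and it vanishes on distinct
nonadjacent pairs. With $\one$ denoting an all-ones vector, the Cauchy--Schwarz
inequality gives
\begin{equation}
\label{eq:sumX}
\one^\tp X\one=\Bigl\lVert\sum_x\langle d,v_x\rangle v_x\Bigr\rVert^2
\geq\Bigl(\sum_xp(x)\Bigr)^2=m^2.
\end{equation}

We compare $X$ with the matrices that arise in Lov\'asz's bound for an odd cycle
and its complement~\cite{lovasz}. Put $\gamma=\cos(\pi/m)$ and
$\theta=\pi(m-1)/m$, so that $\cos\theta=-\gamma$. Define matrices $M$ and $N$
indexed by $\Z_m$ by
\begin{align}
M_{st}&=\begin{cases}1&\text{if $s=t$,}\\1/(2\gamma)&\text{if $s-t\in\{1,-1\}$,}\\
0&\text{otherwise,}\end{cases}\\
N_{st}&=\frac{\gamma+\cos\bigl(\theta(s-t)\bigr)}{1+\gamma}.
\end{align}
Both are positive semidefinite: the eigenvalues of $M$ are
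$1+\cos(2\pi j/m)/\gamma\geq0$, and $N$ is a Gram matrix. As $j$ ranges over
$\Z_m$, the angle $\theta j$ ranges over all multiples of $2\pi/m$ modulo $2\pi$.
Hence $N_{st}$ is $1$ if $s=t$, is $0$ if $s-t\in\{1,-1\}$, and lies strictly
between $0$ and $1$ otherwise. Moreover,
\begin{equation}
\label{eq:MN}
\begin{gathered}
M\one=\frac{1+\gamma}{\gamma}\one,\qquad N\one=\frac{m\gamma}{1+\gamma}\one,\\
MN=NM=\one\one^\tp,
\end{gathered}
\end{equation}
where the last identity holds because $M$ annihilates the vector
$s\mapsto\cos(\theta(s-t))$ for every $t$.

Let $Q=N\otimes M$ and $Y=M\otimes N$. These are symmetric matrices indexed by
$V(B_m)$ with ones on the diagonal. By~\eqref{eq:Bm}, $Q$ vanishes on adjacent
pairs, and $Y_{xy}\neq0$ if, and only if, $x$ and $y$ are equal or adjacent.
By~\eqref{eq:MN},
\begin{equation}
\label{eq:QY}
Q\one=m\one\quad\text{and}\quad QY=\one\one^\tp.
\end{equation}
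Since $Q$ is positive semidefinite and $\one$ now has $m^2$ components, the first
identity shows that $Q'=Q-\one\one^\tp/m$ is positive semidefinite. The zero
patterns of $Q$ and $X$ give $\tr(QX)=\sum_xp(x)=m$, so~\eqref{eq:sumX} implies
$\tr(Q'X)\leq0$. As both matrices are positive semidefinite, $Q'X=0$. Every column
of $QX$ is therefore a multiple of $\one$.

Fix $x=(s,t)$, and let $X_x$ and $Y_x$ be the columns indexed by $x$.
By~\eqref{eq:QY} there is a number $\alpha$ with
\begin{equation}
\label{eq:kernel}
Q(X_x-\alpha Y_x)=0.
\end{equation}
Both columns vanish outside the set
\begin{equation}
\{s-1,s,s+1\}\times\bigl(\Z_m\setminus\{t-1,t+1\}\bigr).
\end{equation}
The principal submatrix of $Q$ on this set is nonsingular, because it is the
Kronecker product of two nonsingular matrices. Indeed, the submatrix of $N$ has
determinant $1-N_{s-1,s+1}^2>0$. The submatrix of $M$ is the direct sum of the
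entry $M_{tt}=1$ and a tridiagonal matrix of order $m-3$, whose smallest
eigenvalue is $1-\cos(\pi/(m-2))/\gamma>0$.

It follows from~\eqref{eq:kernel} that $X_x=\alpha Y_x$, and comparing diagonal
entries gives $\alpha=p(x)$. For adjacent $x$ and $y$ we thus have
\begin{equation}
p(x)Y_{yx}=X_{yx}=X_{xy}=p(y)Y_{xy},
\end{equation}
and hence $p(x)=p(y)$. The graph $B_m$ is connected, because $(s,t)$ is adjacent
to both $(s+1,t)$ and $(s,t+2)$. So $p$ is constant, and its total mass $m$ is
spread over $m^2$ vertices.\qed

\section{Proof of Theorem~\ref{thm:ramsey}}
\label{appendix:ramsey}
Choose an integer $d$ with $2^d\geq r$, put $\beta=5^{-d}$, and choose an integer
$K$ with $K\beta^r>\log(r+1)$. Draw $Kh$ tuples independently and uniformly from
$[h]^r$.

Say that the tuples are \emph{spread} if, for all disjoint sets
$A_1,\ldots,A_r\subseteq[h]$ of size at least $\beta h$, some tuple lies in
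$A_1\times\cdots\times A_r$. There are at most $(r+1)^h$ choices of such sets, so
the probability that the tuples are not spread is at most
\begin{equation}
(r+1)^h\,e^{-K\beta^rh},
\end{equation}
which tends to zero as $h$ tends to infinity.

Whatever the earlier tuples are, the next one repeats an entry with probability at
most $r^2/h$, and it has two elements in common with an earlier tuple with
probability at most $Kh\cdot r^4/h^2$. For large $h$, the probability that neither
ever happens is thus at least
\begin{equation}
\Bigl(1-\frac{r^2+Kr^4}{h}\Bigr)^{Kh},
\end{equation}
which has a positive limit. For all large $h$ there is therefore a spread family
$\set{E}$ of $Kh$ tuples with distinct entries that has the first property.

To verify the second property, let $H$ and its orientation be as in the theorem.
Then $H$ has at most $Kr^2h$ nonadjacent pairs. We claim that, for large $h$,
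every set $A\subseteq[h]$ of size $a\geq\beta h$ contains a vertex with at least
$a/5$ in-neighbors and at least $a/5$ out-neighbors in $A$. Otherwise there is a
set $S\subseteq A$ of size at least $a/2$ whose members all have fewer than $a/5$
in-neighbors in $A$, or all have fewer than $a/5$ out-neighbors in $A$. In either
case $S$ spans fewer than $\card{S}a/5$ arcs, so the number of nonadjacent pairs
in $S$ exceeds
\begin{equation}
\card{S}\Bigl(\frac{\card{S}-1}{2}-\frac a5\Bigr)
\geq\frac a2\Bigl(\frac a{20}-\frac12\Bigr).
\end{equation}
This is larger than $Kr^2h$ once $h$ exceeds a bound depending only on $r$, which
proves the claim.

Let $A'$ and $A''$ be the sets of in-neighbors and out-neighbors in $A$ of such a
vertex. They are disjoint, and no arc goes from $A''$ to $A'$, since it would
complete a cyclic triangle. Start with the list consisting of the single set
$[h]$, and $d$ times replace every set $A$ in the list by the pair $A',A''$. The
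result is a list of $2^d\geq r$ disjoint sets, each of size at least $\beta h$,
with no arc from a later set to an earlier one. Since $\set{E}$ is spread, some
tuple lies in the product of the first $r$ sets, and this tuple is as
required.\qed

\end{document}
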